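\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\par\medskip\underline{\textit{Step #1:}} \textit{#2.}\ }
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\WW}{\mathcal W}
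\newcommand{\dt}{\,\frac{\mathrm dt}{t}}
\newcommand{\fto}{\overset{\mathrm{flat}}{\to}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Partial dislocations from weak to strong faults]{Partial dislocations in lattice elasticity: the first-order $\Gamma$-limit from weak to strong stacking faults}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial dislocations; Stacking faults; Dissociation; Anisotropic elasticity; $\Gamma$-convergence.}
\subjclass[2020]{49J45, 74C05, 70G75}

\begin{document}

\begin{abstract}
We compute the first-order $\Gamma$-limit of a class of planar lattice energies for partial dislocations and stacking faults. The class contains the scalar model of Bach, Cicalese, Garroni and Orlando, as well as vector-valued models with arbitrary anisotropic linear elasticity. The domain may have holes, and the weight of the faults may range from zero to the order of the elastic moduli. When faults are too expensive to be macroscopic, the partials bind into dissociated dislocations, whose energy and width we determine.
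\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dislocation in a close-packed crystal can lower its elastic energy by splitting into partial dislocations, whose Burgers vectors are not translations of the crystal. The partials repel each other. They are held together by the ribbon of wrongly stacked atoms between them, the stacking fault. Balancing the two forces gives a width inversely proportional to the fault energy \cite[Chapter 10]{HL}. In this paper we obtain this picture, together with the interaction between the resulting defects, from lattice energies in which no assumption is made on the number or the position of the dislocations.

\smallskip
\textbf{Earlier work and goal of this paper.} For scalar lattice models of screw dislocations, the $\Gamma$-expansion up to the renormalised energy of \cite{BBH} is proved in \cite{ADGP}. For edge dislocations with vector-valued displacements, the renormalised energy at prescribed positions is computed in \cite{CL}, while the $\Gamma$-limits in \cite{DGP,Gi,ADLPP,ADPP} concern the leading order. Fractional vortices joined by strings of fixed tension are studied in \cite{BCDP,GMM}.

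The closest result is due to Bach, Cicalese, Garroni and Orlando \cite[Theorem 1.1]{BCGO}. They derive a first-order $\Gamma$-limit with partial edge dislocations and stacking faults under three restrictions: the displacement is scalar, the domain is simply connected, and the fault energy is tuned so that the width of a fault is comparable to the size of the sample. More recently, Garroni and Palladino \cite{GP} have treated all vanishing fault energies, at leading order, in a scalar phase-field model on one slip plane. Their line tension interpolates between those of perfect and partial dislocations, as does the quantity \eqref{def:theta} below. Our goal is to lift the three restrictions of \cite{BCGO} while keeping the expansion exact up to $o(1)$.

\smallskip
\textbf{Setup of the scalar model.} Let $\Omega\subset\R^2$ be a bounded connected Lipschitz open set with $g\ge0$ holes. For $u\colon\e\Z^2\to\R$ the energy of \cite{BCGO} is
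\begin{equation}\label{def:sc}
\begin{split}
F^{\rm sc}_\e(u)={}&2\pi^2\sum_i|u(i+\e e_1)-u(i)|^2+2\pi^2\sum_i\dist^2\big(u(i+\e e_2)-u(i),\tfrac12\Z\big)\\
&+2\alpha_\e\e\sum_i\dist^2\big(u(i+2\e e_2)-u(i),\Z\big),
\end{split}
\end{equation}
where the sums run over the segments contained in $\Omega$. There $\alpha_\e$ is a positive constant. We only ask that $\ka_\e:=\e\alpha_\e\ge0$ be bounded. Up to subsequences this leaves two regimes, one with free partials and one with dissociated dislocations:
\[
\text{(P)}\quad\alpha_\e\to\alpha\in[0,\infty),\ \ \ka_0:=0;\qquad\quad
\text{(D)}\quad\alpha_\e\to\infty,\ \ \ka_\e\to\ka_0\in[0,\infty).
\]
Let $\mu_{2u}$ be the discrete vorticity of $2u$ on the cells contained in $\Omega$ (see Section~\ref{sec:scalar}), and put $\F_\e(\mu):=\inf\{F^{\rm sc}_\e(u):\mu_{2u}=\mu\}$. We write $X(\Omega)$ for the finite sums of Dirac masses in $\Omega$ with integer weights, and $X_M(\Omega)$ for those with exactly $M$ atoms, all of weight $\pm1$.

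\smallskip
\textbf{Main result.} For $k\in\Z^g$ let $\W_\ka(\mu,k)$ be the renormalised energy of $\mu$ with circulation $k_j$ around the $j$-th hole, for the density $2\pi^2\beta_1^2+(2\pi^2+8\ka)\beta_2^2$; see \eqref{def:W}. Let $\LL(\mu,k)$ be the infimum of the lengths of finite unions of horizontal segments whose end points in $\Omega$ are the atoms of $\mu$ and which have $k_j$ end points modulo $2$ in the $j$-th closed hole. Let $\Gamma_\ka=\Gamma_\ka(1)$ be the core energy \eqref{def:core} of a perfect dislocation, and let $\gamma:=\pi(\gamma_{\rm E}+\frac32\log2)$, where $\gamma_{\rm E}$ is Euler's constant. In regime (P) set
\[
n:=1,\qquad\Theta_\e:=\frac\pi4|\log\e|,\qquad
\F(\mu):=\frac M4\gamma+\min_{k\in\Z^g}\Big(\frac14\W_0(\mu,k)+\alpha\LL(\mu,k)\Big),
\]
and in regime (D) set
\[
n:=2,\qquad\Theta_\e:=\sqrt{\pi^2+4\ka_\e}\,|\log\e|+\Gamma_{\ka_\e},\qquad
\F(\mu):=\min_{k\in\Z^g}\W_{\ka_0}(\mu,k).
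\]

\begin{theorem}\label{thm:intro}
Let $M\in\mathbb N$. The following statements hold in both regimes.
\begin{enumerate}[label=(\roman*)]
\item (Compactness) If $\F_\e(\mu_\e)\le M\Theta_\e+C$, then along a subsequence $\mu_\e\fto n\mu\in X(\Omega)$ with $|\mu|(\Omega)\le M$. If $|\mu|(\Omega)=M$, then $\mu\in X_M(\Omega)$ and $|\mu_\e|(\Omega)$ is bounded.
\item (Lower bound) If $\mu_\e\fto n\mu$ with $\mu\in X_M(\Omega)$, then
\[
\liminf_{\e\to0}\big(\F_\e(\mu_\e)-M\Theta_\e\big)\ge\F(\mu).
\]
\item (Upper bound) For every $\mu=\sum_hd_h\delta_{x_h}\in X_M(\Omega)$ there are $\mu_\e\fto n\mu$ with $\F_\e(\mu_\e)-M\Theta_\e\to\F(\mu)$.
\item (Dissociation) As $\ka\to0$,
\[
\Gamma_\ka=\frac\pi2\Big(1+\log\frac{2\ka}\pi\Big)+\frac\gamma2+o(1).
\]
If $1\ll\alpha_\e\ll1/\e$ and $(\mu_\e)$ is any sequence as in (iii), then along a subsequence there are $z_h^\e\to x_h$ such that the image of $\mu_\e$ under $x\mapsto\alpha_\e(x-z_h^\e)$ converges in distributions to $d_h(\delta_0+\delta_{\frac\pi2e_1})$.
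\end{enumerate}
\end{theorem}

For $g=0$ and constant $\alpha_\e$ the limit is that of \cite{BCGO}, now with an explicit core energy. In the presence of holes the elastic energy and the fault energy can no longer be minimised separately (Remark~\ref{rem:annulus}). Part (iv) says that each dislocation splits horizontally into two partials at distance $\pi/(2\alpha_\e)$.

Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:main}. That theorem allows vector-valued displacements, any anisotropic elasticity tensor, invariance under infinitesimal rotations, and any lattices of perfect and partial Burgers vectors. It applies to Shockley partials (Example~\ref{ex:shockley}).

\smallskip
\textbf{Strategy of the proof.} The proof in \cite{BCGO} compares \eqref{def:sc} with the $XY$ model, which is not available for vector-valued displacements. Even in the scalar case that comparison loses a term of order $\log\alpha_\e$ in regime (D), enough to pay for a diverging number of dipoles. We prove instead that bounded excess energy forces a bounded number of dislocated cells (Proposition~\ref{prop:number}). A rough estimate shows that an energy of order $\log s$ localises the dislocations, up to boundedly many points, at scale $s^{1/4}$. Subtracting the elastic field of these points leaves an energy of order $\log s^{1/4}$, and we repeat the argument down to the lattice scale. Every step starts again from the original strain, so the errors do not add up. What remains is a computation with the lattice Green function.

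The rough estimate selects a good scale by averaging, in the spirit of \cite{DGP}. Slips as lattice eigenstrains are taken from \cite{AO}, and core problems on the infinite lattice go back to \cite{HO,EOS}. The absence of dipoles in optimal scalar cores is due to \cite{GPS}; we give a short proof of the case we need.

We do not treat curved dislocations or the case $\ka_\e\to\infty$. In regime (P) on non-convex domains, the general theorem assumes planar cores and a subadditive fault energy. Both properties are proved for \eqref{def:sc}.

\section{Set up for the discrete model}

\subsection{Basic notation} We work on $\Z^2$ and put $\Omega_\e:=\Omega/\e$. The components of $\R^2\setminus\Omega$ are $H_0,\dots,H_g$, with $H_0$ unbounded, and we fix interior points $a_j\in H_j$. We fix integers $m,r\ge1$, a discrete subgroup $\La\subset\R^m$ of partial Burgers vectors, and a subgroup $\La_0$ of finite index, the perfect Burgers vectors. The parameter $\ka$ varies in a bounded subset of $[0,\infty)$ and all constants are uniform in $\ka$. We often drop the index of a sequence.

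The \emph{cell} and the \emph{brick} at $i\in\Z^2$ are $\square_i:=i+[0,1]^2$ and $\square_i^r:=i+[0,1]\times[0,r]$. We set $I(A):=\{i:\square_i\subset A\}$ and $I_r(A):=\{i:\square^r_i\subset A\}$. For $w\colon\Z^2\to\R^m$ let
\[
D_kw(i):=w(i+e_k)-w(i),\qquad Sw(i):=\sum_{j=0}^{r-1}w(i+je_2),
\]
and let $\|w\|_q$ be the $\ell^q$ norm. A \emph{strain} is a pair $\beta=(\beta_1,\beta_2)$ of such functions, with $\beta_k(i)$ attached to the bond $[i,i+e_k]$. Its curl is $\curl\beta:=D_1\beta_2-D_2\beta_1$. A matrix $A\in\R^{m\times2}$ is identified with the constant strain $(Ae_1,Ae_2)$. The interpolation $\hat\beta$ is defined for $x\in[0,1)^2$ by
\[
\hat\beta(i+x):=\big((1-x_2)\beta_1(i)+x_2\beta_1(i+e_2),\ (1-x_1)\beta_2(i)+x_1\beta_2(i+e_1)\big).
\]
Its distributional curl is the function equal to $\curl\beta(i)$ on $\square_i$.

\subsection{The discrete energies} Let $\K\subset\R^{m\times2}$ be either $\{0\}$ or the line spanned by a matrix $J$ of rank two, the infinitesimal rotation. Let $Q_i(\beta)$ be a fixed non-negative quadratic form evaluated at the values of $\beta$ on the four bonds of $\square_i$. We assume that its null space consists exactly of the constant strains in $\K$. Let $\lambda\in\{0,1\}$, with $\lambda=0$ if $\K\ne\{0\}$.

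A \emph{configuration} consists of a displacement $u\colon\Z^2\to\R^m$ and a slip $p\colon\Z^2\to\La$ between consecutive rows. Its strain, dislocation density and dislocation measure are
\[
\beta:=(D_1u,D_2u-p),\quad\nu:=\curl\beta=-D_1p,\quad\mu_\e:=\sum_{i\in I(\Omega_\e)}\nu(i)\delta_{\e(i+(\frac12,\frac12))}.
\]
With $\ka=\ka_\e$, its energy is
\begin{equation}\label{def:F}
F_\e(u,p):=\sum_{I(\Omega_\e)}Q_i(\beta)+2\ka\sum_{I_r(\Omega_\e)}\dist^2(Sp+\lambda S\beta_2,\La_0).
\end{equation}
For $\lambda=1$ the argument of the last term is $u(i+re_2)-u(i)$, as in \eqref{def:sc}. For $\lambda=0$ it depends on the slips only.

\subsection{Comparison with a quadratic form} For a strain $\beta$ and $f\colon\Z^2\to\R^m$ put
\[
E(\beta,f;A):=\sum_{I(A)}Q_i(\beta)+2\ka\sum_{I_r(A)}|f+\lambda S\beta_2|^2,
\]
and let $\langle\cdot,\cdot\rangle_A$ be the bilinear form of $E(\cdot,0;A)$. Adding an element of $\K$ to $\beta$ does not change $E$. The assumption on $Q$ gives
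\begin{equation}\label{eq:coercive}
\sum_{I(A)}\Big(|\curl\beta|^2+\int_{\square_i}\dist^2(\hat\beta,\K)\Big)+\ka\sum_{I_r(A)}|f|^2\le CE(\beta,f;A).
\end{equation}
We have $F_\e(u,p)=\min\{E(\beta,f;\Omega_\e):f\in Sp+\La_0\}$. For every such $f$ the pair $(\nu,f)$ is \emph{admissible}, meaning that
\begin{equation}\label{def:adm}
\nu,f\text{ are $\La$-valued}\qquad\text{and}\qquad D_1f+S\nu\in\La_0 .
\end{equation}
Since $\La$ is discrete, $\#\supp f$, $\|f\|_1$ and $\|f\|_{4/3}^{4/3}$ are bounded by $C\|f\|_2^2$ for every $\La$-valued $f$. In particular,
\begin{equation}\label{eq:cross}
\ka\sum|f||S\beta_2|\le C\ka^{1/4}\big(\ka\|f\|_2^2\big)^{3/4}\|\beta\|_4 .
\end{equation}

\begin{remark}[Burgers circuits]\label{rem:circuit}
For a bounded set $V$ let $Z(V,t)$ be the union of the bricks $\square^r_i$ with $i\in\Z\times r\Z$ and $\dist(i,V)\le t$. If $|t-t'|>r$, the boundaries of $Z(V,t)$ and $Z(V,t')$ have no bond in common. Attach $f(i)$ to the left side of $\square_i^r$. Summing \eqref{def:adm} shows that the sum $\nu(Z)$ of $\nu$ over the cells of $Z=Z(V,t)$ lies in $\La_0$ whenever $f=0$ on $\partial Z$.
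\end{remark}

We shall use Korn's inequality in the following form. For a bounded Lipschitz domain $U$, $1<q<\infty$ and $\xi\in L^q_{\rm loc}(U;\R^{m\times2})$,
\begin{equation}\label{eq:korn}
\min_{A\in\K}\|\xi-A\|_{L^q(U)}\le C\big(\|\dist(\xi,\K)\|_{L^q(U)}+\|\curl\xi\|_{W^{-1,q}(U)}\big).
\end{equation}
The last norm is dual to $\|\nabla\cdot\|_{L^{q'}}$ on $W_0^{1,q'}(U)$, so $C$ is invariant under dilations. To see \eqref{eq:korn}, write $\xi=e+\omega J$ with $e\perp J$, so that $J\nabla^\perp\omega=\curl\xi-\curl e$. Then apply Ne\v cas' inequality $\min_{c\in\R}\|\omega-c\|_{L^q}\le C\|\nabla\omega\|_{W^{-1,q}}$, which holds for all distributions $\omega$ on $U$ \cite{AG}.

\section{Set up for the continuum model}

\subsection{Self-energy and stable Burgers vectors} The elasticity tensor is defined by $\CC_\ka A:A:=Q_0(A)+2\ka\lambda r^2|Ae_2|^2$. Since $J$ has rank two,
\begin{equation}\label{eq:elliptic}
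\dist(a\otimes d,\K+\iota\K)\ge c|a||d|\qquad\text{for all complex vectors }a,d,
\end{equation}
where $\iota$ is the imaginary unit. Hence the Fourier transform yields, for $b\in\R^m$, a solution $\beta_b$ of $\curl\beta_b=b\delta_0$ and $\operatorname{div}\CC_\ka\beta_b=0$ in $\R^2$. It is odd, $(-1)$-homogeneous, and smooth in $\ka$ and $x\neq0$. The self-energy
\[
\psi_\ka(b)=b\cdot\Psi_\ka b:=\int_{\partial B_1}\CC_\ka\beta_b:\beta_b,\qquad\Psi_\ka=\Psi_\ka^T,
\]
is positive definite, because a curl-free field with values in $\K$ is locally constant. For $x\ne0$ define
\begin{equation}\label{def:G}
a\cdot G_\ka(x)b:=\lim_{R\to\infty}\Big(\int_{B_R}\CC_\ka\beta_a(\cdot-x):\beta_b-a\cdot\Psi_\ka b\,\log R\Big).
\end{equation}
The matrix $G_\ka(x)$ is symmetric, even in $x$ and continuous in $(\ka,x)$, and $G_\ka(tx)=G_\ka(x)-\Psi_\ka\log t$. For $b\in\La$, respectively $b\in\La_0$, let
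\[
\phi_\ka(b):=\min_{b=\sum b_j,\ b_j\in\La}\sum_j\psi_\ka(b_j),\qquad
\bar\phi_\ka(b):=\min_{b=\sum b_j,\ b_j\in\La_0}\sum_j\psi_\ka(b_j).
\]
Only finitely many decompositions into non-zero vectors compete, so both functions are Lipschitz in $\ka$. Following Frank's rule, we call $b$ \emph{$\La$-stable at $\ka$} if $\psi_\ka(b)=\phi_\ka(b)$, and \emph{$\La_0$-stable at $\ka$} if $\psi_\ka(b)=\bar\phi_\ka(b)$. Stability is \emph{strict} if the trivial decomposition is the only optimal one.

\subsection{Renormalised energy and fault energy} Let $X(U;\La)$ be the set of finite sums $\mu=\sum_hb_h\delta_{x_h}$ with distinct $x_h\in U$ and $b_h\in\La\setminus\{0\}$. For $\mu\in X(\Omega;\La)$ let $\beta_\mu:=\sum_h\beta_{b_h}(\cdot-x_h)$. For curl-free $\xi\in L^2(\Omega;\R^{m\times2})$ put
\[
\WW_\ka(\mu,\xi):=\lim_{\sigma\to0}\Big(\int_{\Omega\setminus\bigcup_hB_\sigma(x_h)}\CC_\ka(\beta_\mu+\xi):(\beta_\mu+\xi)-\sum_h\psi_\ka(b_h)|\log\sigma|\Big).
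\]
Write $\xi=\nabla w$ in small discs about the points of a finite set $Y\supset\supp\mu$. Let $\zeta$ be a cut-off supported in these discs and equal to $1$ near $Y$. Then
\begin{equation}\label{eq:WW}
\WW_\ka(\mu,\xi)=\WW_\ka(\mu,0)+2\int_\Omega\CC_\ka\beta_\mu:(\xi-\nabla(\zeta w))+\int_\Omega\CC_\ka\xi:\xi .
\end{equation}
Indeed $\CC_\ka\beta_\mu$ has zero flux through $\partial B_\sigma(x_h)$, so the boundary terms produced by $\nabla(\zeta w)$ are $O(\|\nabla w\|_{L^2(B_\sigma(x_h))})$. If $c_j$ is the circulation of $\xi$ around $H_j$, then $\xi-\sum_{j=1}^g\beta_{c_j}(\cdot-a_j)$ is a gradient. We set
\begin{equation}\label{def:W}
\W_\ka(\mu,c):=\min_{w\in H^1(\Omega;\R^m)}\WW_\ka\Big(\mu,\sum_{j=1}^g\beta_{c_j}(\cdot-a_j)+\nabla w\Big).
\end{equation}
By \eqref{eq:korn} and \eqref{eq:WW} the minimum exists, is approached by $w\in C^\infty(\R^2;\R^m)$, and tends to $+\infty$ as $|c|\to\infty$.

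The fault energy per unit length is $v(b):=2r\dist^2(b,\La_0)$, $b\in\La$. The slip generated by $\bar\mu\in X(\R^2;\La)$ is
\[
p_{\bar\mu}(x):=-\bar\mu\big((-\infty,x_1)\times\{x_2\}\big).
\]
We use the same notation for finitely supported functions on $\Z^2$, so that $-D_1p_\nu=\nu$. For $c\in\La^g$ let
\[
L(\mu,c;\Omega):=\inf\Big\{\int_{\R^2}v(p_{\bar\mu})\,\mathrm d\mathcal H^1:\ \bar\mu=\mu\text{ in }\Omega,\ \ \bar\mu(H_j)=c_j\text{ for }1\le j\le g\Big\}.
\]
This is finite, since every atom can be cancelled by one in $H_0$ at the same height. We omit $c$ if $g=0$, and we put $L(\mu;\R^2):=\int_{\R^2}v(p_\mu)\,\mathrm d\mathcal H^1\in[0,\infty]$.

\section{Equilibrium fields on the lattice}

\subsection{The Green function} A pair $(\beta,f)$ is \emph{in equilibrium} if it is $E$-orthogonal on $\R^2$ to $(Dw,0)$ for every finitely supported $w$. The next lemma is of a standard type, compare \cite{AO,EOS}.

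\begin{lemma}\label{lem:green}
There are kernels $\B,\M,\Gg$ on $\Z^2$, continuous in $\ka$, with the following properties. For finitely supported $\nu,f\colon\Z^2\to\R^m$, the strain
\[
\beta^{\nu,f}:=\B*\nu+\ka\M*f
\]
has curl $\nu$, and $(\beta^{\nu,f},f)$ is in equilibrium. Moreover $\|\M*f\|_2\le C\|f\|_2$ and, uniformly in $\ka$ as $|x|\to\infty$,
\begin{equation}\label{eq:decay}
\begin{gathered}
\B(x)b=\beta_b(x)+O(|b||x|^{-2}),\qquad\M(x)=O(|x|^{-2}),\\
\Gg(x)=G_\ka(x)+o(1),\qquad D\Gg(x)=O(|x|^{-1}).
\end{gathered}
\end{equation}
Finally, for every finitely supported strain $\beta'$,
\begin{equation}\label{eq:green}
\langle\B*\nu,\beta'\rangle_{\R^2}=\sum(\Gg*\nu)\cdot\curl\beta'.
\end{equation}
\end{lemma}

\begin{proof}
In the Fourier variable $z\in[-\pi,\pi]^2$, the form $E$ is given by a Hermitian matrix smooth in $(\ka,z)$. Gradients are the matrices $a\otimes d$ with $d_k=e^{\iota z_k}-1$, and by \eqref{eq:elliptic} the form is at least $c|a|^2|z|^2$ on them. The strain $b\otimes(-\bar d_2,\bar d_1)/|d|^2$ has curl $b$. Minimising over added gradients defines the symbol of $\B$. Minimising the form at $(a\otimes d,f)$ over $a$ defines the symbol of $\ka\M$.

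Both symbols are smooth for $z\ne0$. Near $0$ they are smooth functions of $(|z|,z/|z|)$ multiplied by $|z|^{-1}$ and by $1$, respectively, and the leading term of the first is the symbol of $\beta_b$. If the derivatives of order $l$ of a symbol are $O(|z|^{-l})$, its dyadic piece at $|z|\sim2^{-j}$ has a kernel bounded by $C4^{-j}(1+2^{-j}|x|)^{-3}$. These bounds sum to $O(|x|^{-2})$. This proves the claims on $\B$ and $\M$.

Define $a\cdot\Gg(x)b:=\lim_R\big(\langle\B(\cdot-x)a,\B b\rangle_{B_R}-a\cdot\Psi_\ka b\log R\big)$. For $|x|\ge2$ the difference from \eqref{def:G} is bounded by
\[
C|a||b|\sum_y(1+|y|)^{-2}(1+|y-x|)^{-1}\le C|a||b|\,|x|^{-1}\log|x|.
\]
A curl-free strain $h=O(|x|^{-2})$ is the gradient of a function of size $O(|x|^{-1})$. Cutting off this function shows that
\begin{equation}\label{eq:orth}
(h,0)\text{ is $E$-orthogonal to every }(\beta^{\nu,f},f).
\end{equation}
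Since $\sum\curl\beta'=0$, this applies to $h=\beta'-\B*\curl\beta'$ and gives \eqref{eq:green}. Taking $\beta'$ supported on one bond gives the bound on $D\Gg$.
\end{proof}

\subsection{The energy of a defect} A \emph{defect} is a pair $(\nu,f)$ of finitely supported $\La$-valued functions. Its \emph{charge} is $b=\sum\nu$, and its energy is
\[
\Cc_\ka(\nu,f):=\lim_{R\to\infty}\big(E(\beta^{\nu,f},f;B_R)-\psi_\ka(b)\log R\big).
\]
Note that $\Cc_\ka\ge0$ if $b=0$. Applying \eqref{eq:orth} to $h=\ka\M*f$ we find
\begin{equation}\label{eq:C}
\Cc_\ka(\nu,f)=\sum\nu\cdot\Gg*\nu+2\ka\|f\|_2^2+2\ka\lambda\sum f\cdot S(2\B*\nu+\ka\M*f)_2 .
\end{equation}

We call a family of defects \emph{bounded} if $\|\nu\|_1+\ka\|f\|_2^2\le N$. In the rest of this subsection constants depend on $N$. If the defect is supported in $B_d$ with $d\ge r$, then \eqref{eq:decay} gives, for $|x|,R\ge3d$,
\begin{equation}\label{eq:tail}
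\begin{gathered}
\beta^{\nu,f}(x)=\beta_b(x)+O(d|x|^{-2}),\\
E(\beta^{\nu,f},f;B_R)=\psi_\ka(b)\log R+\Cc_\ka(\nu,f)+O(d/R).
\end{gathered}
\end{equation}
By \eqref{eq:cross}, the last term in \eqref{eq:C} is $O(\ka^{1/4})$. As $\Psi_\ka=\Psi_0+O(\ka)$, Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:smallk}
\Cc_\ka(\nu,f)=\Cc_0(\nu,0)+2\ka\|f\|_2^2+o(1)\qquad\text{if }\ka\log(2+\diam\supp\nu)\to0 .
\end{equation}

The \emph{$t$-clusters} of a finite set are the components of the graph joining points at distance at most $t$. Put
\[
\Sigma_\nu(t):=\sum_V\psi_\ka(\nu(V))\ge\phi_\ka(b),
\]
where $V$ runs over the $t$-clusters of $\supp\nu$. The least $t$ for which two points $i\ne j$ of $\supp\nu$ lie in one cluster is between $|i-j|/C$ and $|i-j|$. Hence, for $1\le s\le R$ and $\diam\supp\nu\le2R$,
\begin{equation}\label{eq:cluster}
\sum_{i,j}\nu(i)\cdot\Psi_\ka\nu(j)\log\frac R{s+|i-j|}=\int_s^R\Sigma_\nu(t)\dt+O(1).
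\end{equation}
Together with \eqref{eq:C} this gives
\begin{equation}\label{eq:Ccluster}
\Cc_\ka(\nu,f)=\int_1^\infty\big(\Sigma_\nu(t)-\psi_\ka(b)\big)\dt+O(1).
\end{equation}
If the defect is admissible and $t\ge C/\ka$, every $t$-cluster is enclosed by a circuit as in Remark~\ref{rem:circuit} on which $f=0$. Therefore
\begin{equation}\label{eq:perfect}
\Sigma_\nu(t)\ge\bar\phi_\ka(b)\qquad\text{for }t\ge C/\ka .
\end{equation}

\subsection{Defects in a bounded domain} The following expansion serves for both the lower and the upper bound.

\begin{lemma}\label{lem:expansion}
Let $\ka\to\ka_0$ and let $Y\subset\Omega$ be finite. For $y\in Y$ let $(\nu_y,f_y)$ be a bounded sequence of defects of charge $b_y$ whose supports, multiplied by $\e$, shrink to $y$. Put $\mu:=\sum b_y\delta_y$, $\beta^0:=\sum\beta^{\nu_y,f_y}$ and $f^0:=\sum f_y$.

Let $\tilde\beta$ be strains and $\tilde f$ be $\La$-valued with $E(\tilde\beta,\tilde f;\Omega_\e)\le C$. Suppose that $\curl\tilde\beta$ and $\tilde f$ eventually vanish on $\Omega'/\e$ for every $\Omega'\Subset\Omega$, and that $\e^{-1}\hat{\tilde\beta}(\cdot/\e)$ converges weakly in $L^2_{\rm loc}(\Omega)$ to $\xi\in L^2(\Omega)$. Then
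\begin{multline*}
E(\beta^0+\tilde\beta,f^0+\tilde f;\Omega_\e)=\sum_y\big(\psi_\ka(b_y)|\log\e|+\Cc_\ka(\nu_y,f_y)\big)+\WW_{\ka_0}(\mu,\xi)\\
+\Big[E(\tilde\beta,\tilde f;\Omega_\e)-\int_\Omega\CC_{\ka_0}\xi:\xi\Big]+o(1),
\end{multline*}
and the lower limit of the square bracket is non-negative.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, $\e^{-1}\beta^{\nu_y,f_y}(\fl{\cdot/\e})$ converges to $\beta_{b_y}(\cdot-y)$ uniformly away from $y$. By \eqref{eq:decay}, its $L^1$ norm on $B_\sigma(y)$ is at most $C\sigma+C\e|\log\e|$. Moreover $\ka\sum|f_y||S\beta_2^{\nu_{y'},f_{y'}}|=O(\e)$ for $y\ne y'$. So the mixed terms in $E(\beta^0,f^0;\Omega_\e)$ converge to their continuum counterparts. Using \eqref{eq:tail} for the diagonal terms,
\[
E(\beta^0,f^0;\Omega_\e)=\sum_y\big(\psi_\ka(b_y)|\log\e|+\Cc_\ka(\nu_y,f_y)\big)+\WW_{\ka_0}(\mu,0)+o(1).
\]

Consider the product of $(\beta^0,f^0)$ with $(\tilde\beta,\tilde f)$. The contribution of $\tilde f$ is $O(\e)$. In fixed discs about $Y$ write $\tilde\beta=Dw_\e$, normalised so that $w_\e(\fl{\cdot/\e})\to w$ in $L^2$, where $\nabla w=\xi$. By equilibrium we may replace $\tilde\beta$ by $\tilde\beta-D(\zeta(\e\,\cdot)w_\e)$, with $\zeta$ as in \eqref{eq:WW}. This strain vanishes near $Y/\e$. After rescaling, it and its fixed lattice translates converge weakly in $L^2_{\rm loc}$ to $\xi-\nabla(\zeta w)$. A boundary layer of macroscopic area $\delta$ contributes $O(\sqrt\delta)$ by the Cauchy--Schwarz inequality. So the product tends to $\int_\Omega\CC_{\ka_0}\beta_\mu:(\xi-\nabla(\zeta w))$, and \eqref{eq:WW} gives the expansion. The last claim is weak lower semicontinuity on subsets $\Omega'\Subset\Omega$.
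\end{proof}

\section{A bound on the number of dislocations}

\subsection{Coarse-graining} We start with the rough estimate.

\begin{lemma}\label{lem:coarse}
For every $A\ge1$ there are $N$ and $\bar s$ with the following property. Let $s\ge\bar s$, let $U\subset\R^2$ be bounded, and let $\beta$ be a strain with $\curl\beta=\nu-\rho$, where $\nu$ is $\La$-valued. Suppose that
\[
\sum_{I(U)}Q_i(\beta)\le A\log s,\qquad\|\rho\|_2^2\le1/s .
\]
Then there are a $\La$-valued function $\nu'$ and a $\La$-valued strain $\eta$ with $\|\nu'\|_1\le N$ and $\|\eta\|_1\le s^{1/4}$, such that $\nu=\nu'+\curl\eta$ at all $i$ with $\dist(i,\R^2\setminus U)>s^{1/4}$.
\end{lemma}

\begin{proof}
\step{1}{Choice of a scale}
Let $P:=I(U)\cap\supp\nu$. By \eqref{eq:coercive}, $\#P+\sum_P|\nu|\le CA\log s$. Let $e$ be the component of $\hat\beta$ orthogonal to $\K$ on the cells contained in $U$, and $e:=0$ elsewhere. Fix a minimal spanning tree of $P$, and let $l(t)$ be the total length of its edges of length at most $t$. These edges connect each $t$-cluster, so all $t$-clusters have diameter at most $l(t)$.

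As $t$ runs over the powers of two, $\sum_tl(t)/t\le2\#P$, and the shells $O_t:=\{t/8<\dist(\cdot,P)<t/4\}$ are disjoint. There are at least $c\log s$ such $t$ in $[s^{1/16},s^{1/8}]$. One of them therefore satisfies
\[
\int_{O_t}|e|^2+\frac{l(t)}t\le CA .
\]

\step{2}{Charges of the clusters}
We keep only the $t$-clusters containing a point at distance more than $s^{1/4}$ from $\R^2\setminus U$. For large $s$ their $t$-neighbourhoods lie in $U$. Let $V$ be one of them, fix $x_V\in V$, and let $V'$ be its open $t/4$-neighbourhood. The sets $V'$ are disjoint. Choose $\zeta\in C_c^\infty(V')$ equal to $1$ within distance $t/8$ of $V$, with $|\nabla^k\zeta|\le Ct^{-k}$ for $k\le2$. For a unit vector $a\in\R^m$ put
\[
\varphi:=\zeta a+\big(J^Ta\cdot(x-x_V)\big)J(J^TJ)^{-1}\nabla\zeta ,
\]
omitting the second term if $\K=\{0\}$. Then $J^T\varphi$ is the gradient of $\zeta\,J^Ta\cdot(x-x_V)$. Hence $\int\varphi\cdot\curl(\omega J)=0$ for every $\omega$, and $\int\varphi\cdot\curl\hat\beta=-\int e:\nabla^\perp\varphi$.

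We have $\varphi=a$ on the cells of $V$ and $|\varphi|+t|\nabla\varphi|\le CA$. Moreover $\nabla\varphi$ vanishes outside $O_t\cap V'$, and $|V'|\le CA^2t^2$. Thus
\[
|\nu(V)|\le CA^2\big(\|e\|_{L^2(O_t\cap V')}+t\|\rho\|_{L^2(V')}\big),
\]
with $\rho$ regarded as constant on cells. Since $t^2\le s$, we obtain $\sum_V|\nu(V)|\le C\sum_V|\nu(V)|^2\le CA^5=:N$.

\step{3}{Conclusion}
Put $\nu':=\sum_V\nu(V)\delta_{x_V}$. The curl of a strain supported on one bond consists of opposite charges in the two adjacent cells. Moving each charge of $V$ to $x_V$ along a shortest path of cells therefore produces $\eta$, with $\|\eta\|_1\le CA^2t\log s\le s^{1/4}$ for large $s$.
\end{proof}

\subsection{The estimate at one scale} Let $U_R:=[-R,R]^2$. In the rest of this section we consider a sequence of integers $R\to\infty$, of parameters $\ka$, and of pairs $(\beta,f)$ such that $(\nu,f)$ is admissible, where $\nu=\curl\beta$. Regarding $\nu$ as constant on cells, we assume that for a fixed $b\in\La$
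\begin{equation}\label{eq:charge}
\|\nu-b\delta_0\|_{W^{-1,3/2}(U_R)}=o(R^{1/3}).
\end{equation}
By Morrey's inequality a measure of mass $N$ has norm at most $CNR^{1/3}$ in this space. Let $\phi'\ge\phi_\ka(b)$ be a bounded sequence of numbers, with $\phi'\le\bar\phi_\ka(b)$ if $b\in\La_0$. Put
\[
\vartheta(t):=\phi_\ka(b)\quad\text{if }\ka t\le1,\qquad\vartheta(t):=\phi'\quad\text{if }\ka t>1 .
\]

\begin{lemma}\label{lem:onescale}
For every $N$ there is $C_N$ such that the following holds for all large $R$. Let $1\le s\le R^{1/4}$, and let $\nu=\nu'+\curl\eta$ in $U_{3R/4}$, with $\nu',\eta$ $\La$-valued, $\|\nu'\|_1\le N$ and $\|\eta\|_1\le s$. Then there is a finitely supported $\rho$ with $\|\rho\|_2\le C_N/s$ and
\begin{equation}\label{eq:onescale}
E(\beta,f;U_R)\ge\int_s^R\vartheta(t)\dt+\frac12E(\beta-\B*\rho,f;U_R)-C_N .
\end{equation}
If $s=1$ and $\supp\nu'\subset U_{R/4}$, one can take $\rho=\nu'$.
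\end{lemma}

\begin{proof}
Constants may depend on $N$, $b$ and $\sup\phi'$, but not on $s$ or $R$.

\step{1}{The comparison field}
There are $\delta=\delta(N)\in(0,\frac1{20})$ and $R'\in[R/4,R/2]$ such that $\nu'=0$ in $U_{R'+3\delta R}\setminus U_{R'}$. Let $\nu''$ be the restriction of $\nu'$ to $U_{R'}$. Let $\zeta(i)$ be the cell averages of a cut-off between $U_{R'+\delta R}$ and $U_{R'+2\delta R}$ with gradient $O(1/R)$. By \eqref{eq:charge},
\[
\sum\nu''=\sum\zeta\nu+O(s/R)=b+o(1).
\]
So $\sum\nu''=b$ for large $R$.

Let $\rho$ be the convolution of $\nu''$ with the uniform probability on $\{i\in\Z^2:|i|<s\}$. Put
\[
\beta^*:=\B*\rho,\quad\Phi:=\Gg*\rho+\Psi_\ka b\log R,\quad\tilde\beta:=\beta-\beta^*,\quad\D:=E(\tilde\beta,f;U_R).
\]
By \eqref{eq:decay},
\begin{equation}\label{eq:Phi}
\begin{gathered}
|\beta^*|+|D\Phi|\le\frac C{s+\dist(\cdot,\supp\nu'')},\\
\Phi(i)=\sum_j\Psi_\ka\nu''(j)\log\frac R{s+|i-j|}+O(1).
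\end{gathered}
\end{equation}
By \eqref{eq:korn}, \eqref{eq:coercive} and \eqref{eq:charge}, after subtracting an element of $\K$ from $\beta$, the $L^{3/2}(U_R)$ norm of the interpolation of $\tilde\beta$ is at most $CR^{1/3}(1+\sqrt\D)$. Consequently $\beta':=\beta^*+2\tilde\beta$ has $\ell^1$ norm at most $CR(1+\sqrt\D)$ on the bonds of $U_R$.

\step{2}{Expansion of the energy}
Since $\|\beta^*\|_4\le C$, \eqref{eq:cross} gives
\[
E(\beta,f;U_R)=\D+\langle\beta^*,\beta'\rangle_{U_R}+O(\D^{3/4}).
\]
On $U_R\setminus U_{R'+\delta R/2}$ we have $\beta^*=O(1/R)$ and $\Phi=O(1)$. Applying \eqref{eq:green} to $\zeta\beta'$ and using the $\ell^1$ bound, we get
\[
\langle\beta^*,\beta'\rangle_{U_R}=\sum\zeta\Phi\cdot(2\nu-\rho)+O(1+\sqrt\D).
\]
As $|D(\zeta\Phi)|\le C/s$ and $\|\eta\|_1\le s$, replacing $\nu$ and $\rho$ by $\nu''$ changes the sum by $O(1)$. Then \eqref{eq:Phi} and \eqref{eq:cluster} yield
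\begin{equation}\label{eq:exp1}
E(\beta,f;U_R)=\D+\int_s^R\Sigma_{\nu''}(t)\dt+O(1+\D^{3/4}).
\end{equation}

\step{3}{Clusters with partial charge}
Suppose that $t\le R$ and that some $t$-cluster $V$ of $\supp\nu''$ has $\nu''(V)\notin\La_0$. For $2r\le t'\le\delta t-2r$, the set $Z=Z(V,t')$ lies in $U_{3R/4}$ and satisfies $\nu'(Z)=\nu''(V)$. By Remark~\ref{rem:circuit}, $f$ or $\eta$ is non-zero somewhere on $\partial Z$. Counting circuits without common bonds and using \eqref{eq:coercive}, we find $t\le C(s+\D/\ka)$.

At all other scales every cluster has its charge in $\La_0$, so $b\in\La_0$ and $\Sigma_{\nu''}(t)\ge\bar\phi_\ka(b)\ge\vartheta(t)$. Also $\Sigma_{\nu''}(t)\ge\vartheta(t)$ whenever $\ka t\le1$. So this inequality can fail in $[s,R]$ only if $\ka>0$ and
\[
\max\{s,1/\ka\}\le t\le C(1+\D)\max\{s,1/\ka\}.
\]
The integral in \eqref{eq:exp1} is therefore at least $\int_s^R\vartheta\dt-C-C\log(1+\D)$. Young's inequality gives \eqref{eq:onescale}.
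\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:number}
Under \eqref{eq:charge}, the sequence $E(\beta,f;U_R)-\int_1^R\vartheta\dt$ is bounded from below. If it is also bounded from above, then
\[
\sum_{I(U_R)}|\nu|+\ka\sum_{I_r(U_R)}|f|^2\le C.
\]
\end{proposition}

\begin{proof}
For both claims we may assume that the sequence is at most $C_0\ge0$. Put $A:=1+2\sup\phi'$. Take $N,\bar s$ from Lemma~\ref{lem:coarse} and then $C_N$ from Lemma~\ref{lem:onescale}. Fix $s_*\ge\max\{2,\bar s,C_N^2\}$ with $\log s_*\ge2(C_0+C_N)$.

Let $s_k:=R^{4^{-k}}$ and $\rho_0:=0$, and write $\D_k:=E(\beta-\B*\rho_k,f;U_R)$. For large $R$, the conditions
\begin{equation}\label{eq:induction}
s_k\ge s_*,\qquad\|\rho_k\|_2^2\le1/s_k,\qquad\D_k\le A\log s_k
\end{equation}
hold for $k=0$. If they hold for $k$, apply Lemma~\ref{lem:coarse} to $\beta-\B*\rho_k$ with $s=s_k$. It provides the hypothesis of Lemma~\ref{lem:onescale} with $s=s_{k+1}$. We obtain $\rho_{k+1}$ with $\|\rho_{k+1}\|_2\le C_N/s_{k+1}$ and, by \eqref{eq:onescale},
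\[
\D_{k+1}\le2\int_1^{s_{k+1}}\vartheta\dt+2(C_0+C_N).
\]
So \eqref{eq:induction} holds for $k+1$, with the same $A$, unless $s_{k+1}<s_*$.

At the first $k$ with $s_k<s_*$, inequality \eqref{eq:onescale} is the required lower bound, and $\D_k+\|\rho_k\|_2\le C$. Since $\nu=\curl(\beta-\B*\rho_k)+\rho_k$, the second claim follows from \eqref{eq:coercive}.
\end{proof}

\section{The core energy}

For $b\in\La$, respectively for $b\in\La_0$ and $\ka>0$, define
\begin{equation}\label{def:core}
\begin{split}
\gamma(b)&:=\inf\{\Cc_0(\nu,0):(\nu,0)\text{ a defect of charge }b\},\\
\Gamma_\ka(b)&:=\inf\{\Cc_\ka(\nu,f):(\nu,f)\text{ an admissible defect of charge }b\}.
\end{split}
\end{equation}
Both vanish for $b=0$. We call $b$ \emph{planar} if the first infimum can be restricted to $\nu$ supported in $\Z\times\{0\}$. A sequence of admissible defects of charge $b$ is \emph{almost minimising} if $\Cc_\ka(\nu,f)-\Gamma_\ka(b)\to0$.

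\begin{proposition}\label{prop:core}
\begin{enumerate}[label=(\alph*)]
\item If $b$ is $\La$-stable at $0$, then $\gamma(b)$ is finite.
\item Let $\ka\to\ka_0$ be a sequence of positive numbers at each of which $b\ne0$ is $\La_0$-stable. Then
\begin{equation}\label{eq:Gamma}
\Gamma_\ka(b)=(\psi_\ka(b)-\phi_\ka(b))\log\ka+O(1).
\end{equation}
Given numbers $T\to\infty$, along a subsequence there is a bounded almost minimising sequence supported in $B_{T/\ka}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Size of the infima}
Place the vectors of a decomposition realising $\phi_\ka(b)$ in one row, with spacing $\lceil1/\ka\rceil$. Let $f=Sp_\nu$ where $Sp_\nu\notin\La_0$, and $f=0$ elsewhere. By \eqref{eq:Ccluster} this gives the upper bound in \eqref{eq:Gamma}.

Now take any sequence of admissible defects satisfying such an upper bound. Choose $R$ so large that the defect lies in $U_{R/2}$, that $\ka R\ge1$, that \eqref{eq:charge} holds, and that $E(\beta^{\nu,f},f;U_R)=\psi_\ka(b)\log R+\Cc_\ka(\nu,f)+O(1)$. Proposition~\ref{prop:number} with $\phi'=\psi_\ka(b)$ gives the matching lower bound and shows that the sequence is bounded. The same argument with $\ka=0$ and $f=Sp_\nu$ proves (a).

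\step{2}{Splitting into groups}
Take an almost minimising sequence. It is bounded by Step 1. If $\ka_0>0$, then $\#\supp f\le C$. If $\ka_0=0$, set $f=0$ wherever $f\in\La_0$. By \eqref{eq:C} this raises the energy by at most $O(\ka^{1/4})$, and by \eqref{def:adm} the new $f$ is supported within distance $C/\ka$ of $\supp\nu$.

Along a subsequence the defect therefore splits into a fixed number of groups $(\nu_j,f_j)$, with fixed charges $b_j$, supported in $B_{C/\ka}(z_j)$, where $\ka|z_j-z_k|\to\infty$ for $j\ne k$. Each group is admissible, so $b_j\in\La_0$. By \eqref{eq:C} and \eqref{eq:decay},
\begin{equation}\label{eq:groups}
\Cc_\ka(\nu,f)=\sum_j\Cc_\ka(\nu_j,f_j)+\sum_{j\ne k}b_j\cdot G_\ka(z_j-z_k)b_k+o(1).
\end{equation}
Groups with $b_j=0$ have non-negative energy, and we delete them.

If more than one group remains, then $\Sigma_\nu=\sum_j\psi_\ka(b_j)$ on a range of scales above $C/\ka$ of diverging logarithmic length. So \eqref{eq:Ccluster}, \eqref{eq:perfect} and \eqref{eq:Gamma} force $\sum_j\psi_{\ka_0}(b_j)=\psi_{\ka_0}(b)$. By stability, merging two of the $b_j$ cannot decrease this sum. The numbers $b_j\cdot\Psi_{\ka_0}b_k$, $j\ne k$, are thus non-negative and add up to zero, so they all vanish.

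\step{3}{Moving the groups}
Let $\nu^*:=\sum b_j\delta_{z_j}$. Since $b_j\cdot\Psi_\ka b_k\to0$ for $j\ne k$, the argument for \eqref{eq:cluster} gives
\[
-\sum_{j\ne k}b_j\cdot\Psi_\ka b_k\log(\ka|z_j-z_k|)=\int_{1/\ka}^\infty(\Sigma_{\nu^*}-\psi_\ka(b))\dt+o(1)\ge o(1).
\]
The last sum in \eqref{eq:groups} is therefore at least
\[
\sum_{j\ne k}b_j\cdot\Psi_\ka b_k\,\log\ka+\inf_{y_j\text{ distinct}}\ \sum_{j\ne k}b_j\cdot G_{\ka_0}(y_j-y_k)b_k+o(1).
\]
The function under the infimum is bounded and invariant under dilations. Translate the groups to $z_j=\fl{y_j/\ka}$, where $(y_j)$ runs through a minimising sequence whose mutual distances diverge. If it does so slowly enough, this lower bound is attained up to $o(1)$ and the supports lie in $B_{T/\ka}$.
\end{proof}

An optimal core may occupy several rows, and it then emits a fault in each of them. To describe this, let $U$ be $\R^2$ or a bounded convex open set, and let $\mu\in X(U;\La)$. A \emph{resolution} of $\mu$ is a family of defects $(\nu_y,0)$ of charges $\mu(\{y\})$, indexed by a finite set $Y$ with $\supp\mu\subset Y\subset U$. Its layers are
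\[
\mu^k:=\sum_y\nu_y\big(\Z\times\{k,\dots,k+r-1\}\big)\delta_y,\qquad k\in\Z .
\]
Taking the infimum over all resolutions, set
\[
\EE_\alpha(\mu;U):=\inf\Big\{\sum_y\Cc_0(\nu_y,0)+\frac\alpha r\sum_{k\in\Z}L(\mu^k;U)\Big\}.
\]
If $v$ is subadditive and the weights $b_h$ are planar, then
\begin{equation}\label{eq:decouple}
\EE_\alpha(\mu;U)=\sum_h\gamma(b_h)+\alpha L(\mu;U).
\end{equation}
Indeed $L$ is then subadditive, and the layers with $k$ in a given class modulo $r$ add up to $\mu$. Conversely, a resolution supported in $\Z\times\{0\}$ has $r$ layers equal to $\mu$ and all others zero.

\begin{proposition}\label{prop:split}
Let $b\ne0$ be strictly $\La_0$-stable at $0$, and put $K:=\psi_0(b)-\phi_0(b)$. Then
\begin{equation}\label{eq:split}
\lim_{\ka\to0}\big(\Gamma_\ka(b)-K\log\ka\big)=\min_\tau\Big\{\sum_{y\ne y'}\tau_y\cdot G_0(y-y')\tau_{y'}+\EE_1(\tau;\R^2)\Big\},
\end{equation}
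where $\tau=\sum\tau_y\delta_y\in X(\R^2;\La)$ satisfies $\sum\tau_y=b$ and $\sum\psi_0(\tau_y)=\phi_0(b)$. For every almost minimising sequence there are points $z\in\supp\nu$ such that a subsequence of $\sum_i\nu(i)\delta_{\ka(i-z)}$ converges in distributions to a minimiser.

Suppose moreover that $v$ is subadditive, and that $\phi_0(b)$ is attained only by a decomposition $b=b'+b''$ into two non-zero planar vectors. Then the minimisers are the translates of $b'\delta_0+b''\delta_{\pm de_1}$ with $d=K/v(b')$, and the minimum is
\begin{equation}\label{eq:width}
\gamma(b')+\gamma(b'')+2b'\cdot G_0(e_1)b''+K(1-\log d).
\end{equation}
\end{proposition}

\begin{proof}
Strict stability persists for small $\ka$. In Step 2 above it leaves exactly one charged group, which is itself almost minimising. The other groups escape to infinity at scale $1/\ka$. Translate the charged group to the origin and call it $(\nu,f)$. Along a subsequence $\ka\supp\nu$ converges to a finite set $Y$, and $\nu=\sum_y\nu_y(\cdot-\fl{y/\ka})$, where $\nu_y$ has a fixed charge $\tau_y$ and is supported in $B_{o(1/\ka)}$. By \eqref{eq:Ccluster} and \eqref{eq:Gamma}, $\sum\psi_0(\tau_y)=\phi_0(b)$. From \eqref{eq:smallk}, \eqref{eq:C} and \eqref{eq:decay},
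\[
\Cc_\ka(\nu,f)=K\log\ka+\sum_{y\ne y'}\tau_y\cdot G_0(y-y')\tau_{y'}+\sum_y\Cc_0(\nu_y,0)+2\ka\|f\|_2^2+o(1).
\]
Admissibility means $f\in Sp_\nu+\La_0$. Only boundedly many rows of $S\nu$ are non-zero, and each involves points $y$ of a single height. Therefore
\[
2\ka\|f\|_2^2\ge\frac\ka r\sum v(Sp_\nu)=\frac1r\sum_kL(\tau^k;\R^2)+o(1).
\]
So the lower limit in \eqref{eq:split} is at least the value of the functional at $\tau$.

Conversely, fix a resolution of finite energy of any competitor $\tau$. Define $\nu$ by the same formula, and let $f$ be a shortest representative of $Sp_\nu$ modulo $\La_0$. Then the last display is an equality, which gives the upper limit. In particular the $\tau$ found above is a minimiser.

In the last case $b'\notin\La_0$ by strict stability, and $K=2b'\cdot\Psi_0b''>0$. By \eqref{eq:decouple}, the functional at $b'\delta_0+b''\delta_y$ is finite only for horizontal $y$. Its dependence on $y$ is then $-K\log|y|+v(b')|y|$, which is minimal at $|y|=d$.
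\end{proof}

\section{$\Gamma$-limit of $F_\e$}

\subsection{Statement of the result} We write $\mu_\e\to\mu$ for flat convergence on every $\Omega'\Subset\Omega$, and $\ka=\ka_\e$. The cost of a Burgers vector up to bounded terms is
\begin{equation}\label{def:theta}
\theta_\e(b):=\begin{cases}\phi_\ka(b)|\log\e|&\text{in (P)},\ b\in\La,\\
\phi_\ka(b)|\log\e|+(\bar\phi_\ka(b)-\phi_\ka(b))\log\alpha_\e&\text{in (D)},\ b\in\La_0.\end{cases}
\end{equation}
For $\mu=\sum_hb_h\delta_{x_h}\in X(\Omega;\La)$ we define $\Theta_\e(\mu)$ and $F(\mu)$ in three cases.
\begin{enumerate}[label=(\alph*)]
\item Regime (D), with all $b_h$ $\La_0$-stable at $\ka_\e$ for small $\e$:
\[
\Theta_\e(\mu):=\sum_h\big(\psi_\ka(b_h)|\log\e|+\Gamma_\ka(b_h)\big),\qquad F(\mu):=\min_{c\in\La_0^g}\W_{\ka_0}(\mu,c).
\]
\item Regime (P), with all $b_h$ $\La$-stable at $0$ and $\Omega$ convex:
\[
\Theta_\e(\mu):=\sum_h\psi_0(b_h)|\log\e|,\qquad F(\mu):=\W_0(\mu)+\EE_\alpha(\mu;\Omega).
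\]
\item Regime (P), with all $b_h$ $\La$-stable at $0$ and planar, and $v$ subadditive: $\Theta_\e(\mu)$ is as in (b), and
\[
F(\mu):=\sum_h\gamma(b_h)+\min_{c\in\La^g}\big(\W_0(\mu,c)+\alpha L(\mu,c;\Omega)\big).
\]
\end{enumerate}
In each case $\Theta_\e(\mu)=\sum_h\theta_\e(b_h)+O(1)$; in (a) this is \eqref{eq:Gamma}. The condition in (a) follows from stability at $\ka_0$ if $\lambda=0$ or if the stability is strict.

\begin{theorem}\label{thm:main}
Let $F_\e$ be as in \eqref{def:F}.
\begin{enumerate}[label=(\roman*)]
\item (Compactness) If $F_\e(u_\e,p_\e)\le C|\log\e|$, then along a subsequence $\mu_\e\to\mu=\sum_hb_h\delta_{x_h}\in X(\Omega;\La)$. In regime (D), if some $b_h\notin\La_0$, then
\[
\frac1{\log\alpha_\e}\Big(F_\e(u_\e,p_\e)-\sum_h\phi_\ka(b_h)|\log\e|\Big)\to+\infty .
\]
In all other cases $F_\e(u_\e,p_\e)-\sum_h\theta_\e(b_h)$ is bounded from below. If it is also bounded from above, then $|\mu_\e|(\Omega)\le C$, and the $b_h$ are $\La$-stable at $0$ in (P) and $\La_0$-stable at $\ka_0$ in (D).
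\item (Lower bound) In cases (a)--(c), if $\mu_\e\to\mu$, then
\[
\liminf_{\e\to0}\big(F_\e(u_\e,p_\e)-\Theta_\e(\mu)\big)\ge F(\mu).
\]
\item (Upper bound) In cases (a)--(c) there are configurations with $\mu_\e\fto\mu$ in $\Omega$ and $F_\e(u_\e,p_\e)-\Theta_\e(\mu)\to F(\mu)$.
\item (Dissociation) In case (a), let $\ka_0=0$ and let $b_h$ be strictly $\La_0$-stable at $0$. For any sequence as in (iii), along a subsequence there are $z_h^\e\to x_h$ such that the image of $\mu_\e$ under $x\mapsto\alpha_\e(x-z_h^\e)$ converges in distributions to a minimiser in \eqref{eq:split} for $b=b_h$.
\end{enumerate}
\end{theorem}

\begin{example}[Shockley partials]\label{ex:shockley}
Let $m=3$ and $\lambda=0$. Given any elasticity tensor $\CC$ whose null space is the line $\K$ of infinitesimal rotations, let $Q_i(\beta)$ be the mean of $\CC A:A$ over the four matrices $A$ formed by the two bonds at a corner of $\square_i$. Adjacent corners share a column, so the null space of $Q$ is as required. Let $\La_0$ be the triangular lattice of the slip plane, and let $\La$ be the triangular lattice generated by the Shockley vectors, in which $\La_0$ has index three. Then $v$ takes one non-zero value and is subadditive.

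Assume that the ratio of the eigenvalues of $\psi_0$ on the slip plane is less than $3$, as it is in isotropic elasticity. Since $2\psi_0(a)+2\psi_0(b-a)=\psi_0(b)+\psi_0(b-2a)$, a stable vector of either lattice minimises $\psi_0$ in its class modulo twice the lattice. If non-zero, it is therefore one of the six shortest vectors. An optimal decomposition consists of stable vectors with non-negative $\Psi_0$-products, while shortest vectors at $120^\circ$ or $180^\circ$ have a negative product. So it uses at most two adjacent shortest vectors, and it is unique.

Hence the shortest vectors of both lattices are strictly stable, and a shortest $b\in\La_0$ splits only into two Shockley vectors $b'+b''$. Theorem~\ref{thm:main} applies in cases (a) and (b) with no further assumption. Adding $t\psi_0(\curl\beta)$ to $Q$ leaves $\CC$ and $\B$ unchanged and adds $t\sum\psi_0(\nu(i))$ to $\Cc_0$. By Proposition~\ref{prop:core}(a) the Shockley vectors are planar for large $t$. Then (c) applies as well, and (iv) gives the classical width $2b'\cdot\Psi_0b''/(\alpha_\e v(b'))$.
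\end{example}

\subsection{Proof of the compactness and the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), (ii) and (iv)]
Write $F_\e$ for $F_\e(u_\e,p_\e)$, and choose $f\in Sp+\La_0$ with $F_\e=E(\beta,f;\Omega_\e)$.

\step{1}{Compactness}
Apply Lemma~\ref{lem:coarse} with $U=\Omega_\e$, $s=1/\e$ and $\rho=0$. The measures $\sum\nu'(i)\delta_{\e i}$ have bounded mass and boundedly many atoms, so a subsequence converges in $\Omega$ to some $\mu\in X(\Omega;\La)$. Their local flat distance from $\mu_\e$ is $O(\e^{3/4})$. Hence $\mu_\e\to\mu$.

For $y\in\Omega$ and small $\sigma$ put $U^\sigma_y:=\fl{y/\e}+U_{\fl{\sigma/\e}}$ and $b_y:=\mu(\{y\})$. On this square \eqref{eq:charge} holds with $b=b_y$, because measures embed compactly in $W^{-1,3/2}$ and $\|\hat\eta\|_{L^{3/2}}\le C\e^{-1/4}$. We apply Proposition~\ref{prop:number} with $\phi'=\phi_\ka(b_y)$ in (P). In (D) we take $\phi'=\bar\phi_\ka(b_y)$ if $b_y\in\La_0$, and an arbitrarily large constant otherwise. Summing over the atoms of $\mu$ gives the lower bounds in (i).

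From now on we assume
\begin{equation}\label{eq:ub}
F_\e\le\sum_h\theta_\e(b_h)+C,
\end{equation}
which is no restriction in (ii), and we pass to subsequences freely.

\step{2}{Extraction of the defects}
Consider finitely many disjoint squares $U_y^\sigma$, including those about the atoms of $\mu$. By Step 1 and \eqref{eq:ub}, the energy in $U_y^\sigma$ is at most $\theta_\e(b_y)+C$, and the energy outside $\bigcup_yU_y^{\sigma/2}$ is bounded. Proposition~\ref{prop:number} and \eqref{eq:coercive} give
\begin{equation}\label{eq:mass}
\sum_{I(\Omega_\e)}|\nu|+\ka\sum_{I_r(\Omega_\e)}|f|^2\le C .
\end{equation}
We may assume that the atoms of $\mu_\e$ converge. If $\ka_0>0$, we assume the same for the points of $\e(I_r(\Omega_\e)\cap\supp f)$. Let $Y$ be the set of limits lying in $\Omega$, and let $\nu_y$ be the part of $\nu$ converging to $y$. Apply Lemma~\ref{lem:onescale} on $U_y^\sigma$ with $s=1$, $\nu'=\nu_y$ and $\eta=0$. It bounds $E(\beta-\B*\nu_y,f;U_y^\sigma)$, and hence
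\begin{equation}\label{eq:excess}
E\Big(\beta-\sum_y\B*\nu_y,0;\Omega_\e\Big)\le C .
\end{equation}
If $\lambda=1$, then $\K=\{0\}$, and \eqref{eq:excess} bounds $\beta$ in $\ell^4$ on the cells of $\Omega_\e$. So by \eqref{eq:cross} the term coupling $f$ and $\beta$ in $E$ is always $O(\ka^{1/4})$.

In (P) we put $f_y:=0$ and $\tilde f:=0$, and we use
\[
F_\e\ge E(\beta,0;\Omega_\e)+\mathsf S_\e+o(1),\qquad\mathsf S_\e:=\frac{\alpha_\e\e}r\sum_{I_r(\Omega_\e)}v(Sp).
\]
In (D) we put $\mathsf S_\e:=0$. If $\ka_0=0$ we set $f=0$ wherever $f\in\La_0$, which raises the energy by at most $o(1)$. By \eqref{def:adm} and \eqref{eq:mass}, the remaining support in $I_r(\Omega_\e)$ is within distance $C/\ka=o(1/\e)$ of a dislocation or of $\partial\Omega_\e$. So for every $\ka_0$ we can write $f=\sum_yf_y+\tilde f$, where $(\nu_y,f_y)$ is an admissible defect shrinking to $y$ and $\tilde f$ concentrates at the boundary.

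\step{3}{The far field}
Let $\tilde\beta:=\beta-\sum_y\beta^{\nu_y,f_y}$. By \eqref{eq:mass} and \eqref{eq:excess}, $E(\tilde\beta,\tilde f;\Omega_\e)\le C$. By \eqref{eq:korn}, after subtracting elements of $\K$, the rescaled interpolations of $\tilde\beta$ converge weakly in $L^2_{\rm loc}(\Omega)$ to a curl-free field $\xi$, and $\xi\in L^2(\Omega)$.

Their circulation around $H_j$ is $\nu(Z(H_j/\e,t))\in\La$, for any $t\in[\sigma/\e,2\sigma/\e]$ with $\sigma$ small. It converges to the circulation $c_j$ of $\xi$, and so eventually equals $c_j$. In (D) we have $\#(I_r(\Omega_\e)\cap\supp f)=o(1/\e)$, and Remark~\ref{rem:circuit} gives $c_j\in\La_0$. Lemma~\ref{lem:expansion} now yields
\begin{equation}\label{eq:lb}
F_\e\ge\sum_{y\in Y}\big(\psi_\ka(b_y)|\log\e|+\Cc_\ka(\nu_y,f_y)\big)+\W_{\ka_0}(\mu,c)+\mathsf S_\e+o(1).
\end{equation}

\step{4}{Stability, and case (a)}
By \eqref{eq:Ccluster}, the summand in \eqref{eq:lb} is $\int_1^{1/\e}\Sigma_{\nu_y}\dt+O(1)$. We have $\Sigma_{\nu_y}\ge\phi_\ka(b_y)$, and in (D) also \eqref{eq:perfect}. These bounds alone account for $\theta_\e(b_y)-C$. Moreover $\Sigma_{\nu_y}(t)=\psi_\ka(b_y)$ for $t\ge\diam\supp\nu_y=o(1/\e)$. So \eqref{eq:ub} forces $\psi_\ka(b_y)-\phi_\ka(b_y)\to0$ in (P), and $\psi_\ka(b_y)-\bar\phi_\ka(b_y)\to0$ in (D). This completes (i).

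In case (a), $\Cc_\ka(\nu_y,f_y)\ge\Gamma_\ka(b_y)$, and \eqref{eq:lb} proves (ii). For a sequence as in (iii), the defects $(\nu_{x_h},f_{x_h})$ must be almost minimising. Proposition~\ref{prop:split} then gives (iv).

In (P), by \eqref{eq:smallk}, we may replace $\ka$ by $0$ in the sum in \eqref{eq:lb}. It remains to estimate $\mathsf S_\e$.

\step{5}{Case (b)}
The functions $\nu_y(\cdot+\fl{y/\e})$ form a resolution of $\mu$, with layers $\mu^k$. Let $t$ be the height of a point of $Y$, and consider a row $i_2=\fl{t/\e}+k$ on which some $S\nu_y$ with $y_2=t$ is non-zero. There are boundedly many such rows in total. By convexity, the rescaled part of the row in $I_r(\Omega_\e)$ converges to the chord of $\Omega$ at height $t$. Dislocations tending to $\partial\Omega$ affect only its ends. Since $-D_1Sp=S\nu$, outside a set of length $o(1)$ the rescaled function $Sp$ equals $p_{\mu^k}$ plus a constant on the chord.

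Now $L(\mu^k;\Omega)$ is the sum, over these chords, of the minimum of $\int v(p_{\mu^k}+a)$ over the constants $a\in\La$. Hence $\mathsf S_\e\ge\frac\alpha r\sum_kL(\mu^k;\Omega)+o(1)$, and (ii) follows.

\step{6}{Case (c)}
As $\Cc_0(\nu_y,0)\ge\gamma(b_y)$, it suffices to prove $\liminf\mathsf S_\e\ge\alpha L(\mu,c;\Omega)$ for $\alpha>0$. Fix $k\in\{0,\dots,r-1\}$. On $\Z\times(k+r\Z)$ let $T$ be the class of $Sp$ in $\La/\La_0$ at the points of $I_r(\Omega_\e)$, and $0$ elsewhere. Summing over unions of bricks as in Remark~\ref{rem:circuit}, we see that modulo $\La_0$ the sum of $-D_1T$ is $b_y$ near $y/\e$ and $c_j$ near $H_j/\e$.

Split $T$ into maximal horizontal runs on which it is constant and non-zero. Each end of a run is within bounded distance of a dislocation in $I(\Omega_\e)$ or of some $H_j/\e$. Discard the runs with both ends that close to the same $H_j/\e$; this does not change the above sums. By \eqref{eq:mass} boundedly many runs remain, since a run joining two different components has length at least of order $1/\e$.

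After rescaling, these runs converge to horizontal segments $I_l$ with values $T_l\in\La/\La_0$. Lift the charges at their ends to $\La$, and add atoms with weights in $\La_0$ where needed. This gives a competitor $\bar\mu$ for $L(\mu,c;\Omega)$ with $p_{\bar\mu}=\sum_lT_l\mathbf 1_{I_l}$ modulo $\La_0$, outside a finite set. By subadditivity,
\[
\liminf_{\e\to0}\ \e\sum v(T)\ge\sum_lv(T_l)\mathcal H^1(I_l)\ge L(\mu,c;\Omega).
\]
Summing over $k$ concludes the proof.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By (ii) and a diagonal argument, it suffices to reach $F(\mu)$ up to an arbitrarily small error, along a subsequence of any given sequence $\e\to0$. Let $c$ be optimal in the definition of $F(\mu)$, and let $w\in C^\infty(\R^2;\R^m)$ be almost optimal in \eqref{def:W}. Put
\[
\nu^c:=\sum_{j=1}^gc_j\delta_{\fl{a_j/\e}},\qquad\tilde\beta:=\B*\nu^c+D(w(\e\,\cdot)).
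\]
Below we choose defects $(\nu_y,f_y)$ and translate them by $\fl{y/\e}$. We call their sum $(\nu^0,f^0)$ and set $\beta:=\beta^{\nu^0,f^0}+\tilde\beta$. The rescaled strains $\tilde\beta$ converge uniformly on $\Omega$, so Lemma~\ref{lem:expansion} applies with $\tilde f=0$ and a vanishing square bracket. The resulting measures $\mu_\e$ converge to $\mu$ in the flat norm of $\Omega$.

\step{1}{Case (a)}
Take the defects of Proposition~\ref{prop:core}(b) with $T=\sqrt{\alpha_\e}$, so that $T/\ka=o(1/\e)$. Let $p:=p_{\nu^0+\nu^c}$. Then $\beta+(0,p)$ is curl-free on $\Z^2$, and so equals $Du$ for some $u$. Also $f^0\in Sp+\La_0$, since $c\in\La_0^g$. Thus $F_\e(u,p)\le E(\beta,f^0;\Omega_\e)$, which is the desired bound.

\smallskip
In regime (P) we take $f_y=0$. We have $\|\beta\|_{\ell^4(\Omega_\e)}\le C$. Applying \eqref{eq:cross} to a shortest representative of $Sp$ modulo $\La_0$ gives $F_\e(u,p)\le E(\beta,0;\Omega_\e)+\mathsf S_\e+o(1)$, provided $\mathsf S_\e$ is bounded.

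\step{2}{Case (b)}
Fix an almost optimal resolution, and let $p(i):=p_{\nu^0}(i)+q(i_2)$ with $q\colon\Z\to\La$. Solving recursively, we can prescribe $Sq$ arbitrarily. On the rows considered in Step 5 above we take for $Sq$ the optimal constant $a$, and on all other rows $0$. Again $\beta+(0,p)$ is a gradient, and $\mathsf S_\e\to\frac\alpha r\sum_kL(\mu^k;\Omega)$.

\step{3}{Case (c)}
Fix defects supported in $\Z\times\{0\}$ that are almost optimal for $\gamma(b_h)$, and an almost optimal $\bar\mu$ for $L(\mu,c;\Omega)$. Put
\[
\nu^{\rm ext}:=\sum_{y\notin\Omega}\bar\mu(\{y\})\delta_{\fl{y/\e}},\qquad p:=p_{\nu^0+\nu^{\rm ext}}.
\]
Then
\begin{equation}\label{eq:fault}
\mathsf S_\e\le\frac{\alpha_\e\e}r\sum_{\Z^2}v(Sp)\to\alpha\int_{\R^2}v(p_{\bar\mu})\,\mathrm d\mathcal H^1 .
\end{equation}
The curl of $\beta+(0,p)$ is $\nu^c-\nu^{\rm ext}$. Take a closed lattice path contained in $\Omega_\e$. Its winding number is constant on each $H_j/\e$ and zero on $H_0/\e$. For $y\notin\Omega$, the winding number about the cell $\square_{\fl{y/\e}}$ equals the one about $y/\e$. Since $\bar\mu(H_j)=c_j$, the circulation of $\beta+(0,p)$ along the path vanishes. So there is $u$ with $Du=\beta+(0,p)$ on all bonds contained in $\Omega_\e$, and $(u,p)$ is the required configuration.
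\end{proof}

\section{Proof of Theorem~\ref{thm:intro}}\label{sec:scalar}

We identify $u$ with $u(\e\,\cdot)$. We take $m=1$, $r=2$, $\lambda=1$, $\K=\{0\}$, $\La=\frac12\Z$ and $\La_0=\Z$, and we let $Q_i$ be $\pi^2$ times the sum of the squares of the four bond values. With $P(t):=\lceil t-\frac12\rceil$, the vorticity $\mu_{2u}$ has weight $\curl(2Du-P(2Du))(i)$ at the centre of $\e\square_i$, for $i\in I(\Omega_\e)$.

Here $\CC_\ka\beta:\beta=2\pi^2\beta_1^2+(2\pi^2+8\ka)\beta_2^2$. A dilation of one variable gives
\[
\psi_\ka(b)=b^2\sqrt{\pi^2+4\ka},\qquad\phi_\ka(b)=\tfrac12|b|\psi_\ka(1),\qquad\bar\phi_\ka(b)=|b|\psi_\ka(1).
\]
The non-zero stable vectors are $\pm\frac12$ in $\La$ and $\pm1$ in $\La_0$, and they are strictly stable. The function $v$ is the indicator of $\La\setminus\Z$. So it is subadditive, and $L(\mu/2,k/2;\Omega)=\LL(\mu,k)$.

\begin{lemma}\label{lem:scalar}
In this model $G_0(x)=-\pi\log|x|$, the vectors $\pm\frac12$ are planar, and $\gamma(\pm\frac12)=\gamma/4$.
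\end{lemma}

\begin{proof}
For $R>|x|$ we have $\int_{B_R}\nabla\log|y-x|\cdot\nabla\log|y|\,\mathrm dy=2\pi\log(R/|x|)$, which gives $G_0$. By \eqref{eq:green}, $2\pi^2\B=\curl^*\Gg$, where $\curl^*$ is the adjoint of $\curl$. So $-\Delta\Gg=2\pi^2\delta_0$ for the five-point Laplacian. The potential kernel $\mathsf a$ of the simple random walk satisfies $\mathsf a(0)=0$, $\Delta\mathsf a=4\delta_0$ and
\[
\mathsf a(x)=\frac2\pi\log|x|+\frac{2\gamma_{\rm E}+\log8}\pi+o(1),
\]
see \cite[Section 4.4]{LL}. By Liouville's theorem, $\Gg=\gamma-\frac{\pi^2}2\mathsf a$.

We use two standard facts on electrical networks \cite{LP}. First, $\frac12\mathsf a(i-j)$ is the limit of the effective resistance between $i$ and $j$ in large boxes. Second, by Kirchhoff's formula, this resistance is the number of two-component spanning forests separating $i$ from $j$, divided by the number of spanning trees.

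Let $\nu$ be integer-valued with sum $1$. If $V$ is one component of such a forest, the sum of $\nu(i)\nu(j)$ over the separated pairs is $2\nu(V)(1-\nu(V))\le0$. This is the hypermetric inequality for cuts \cite{DL}. Hence $\sum\nu(i)\nu(j)\mathsf a(i-j)\le0$, and $\Cc_0(\nu/2,0)\ge\gamma/4$, with equality for $\nu=\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Given $u$, let $p:=\frac12P(2D_2u)$, and write $\mu^p$ for the dislocation measure of $(u,p)$. Every bond belongs to at most two cells, so $F_\e(u,p)\le F_\e^{\rm sc}(u)$. The weights of $2\mu^p-\mu_{2u}$ are the curl of $(P(2D_1u),0)$. Since $|P(t)|\le Ct^2$,
\begin{equation}\label{eq:flat}
\|2\mu^p-\mu_{2u}\|_{\rm flat}\le C\e F^{\rm sc}_\e(u).
\end{equation}
The same estimate holds for any other slip $p$, with $F_\e(u,p)$ on the right, because $2\mu^p-\mu_{2u}$ has weights $\curl P(2\beta)$.

Let $\F_\e(\mu_\e)\le M\Theta_\e+C$, and choose $u_\e$ with $\mu_{2u_\e}=\mu_\e$ that realise $\F_\e(\mu_\e)$ up to $o(1)$. The nearest-neighbour energy $\sum\dist^2(D(2u_\e),\Z)$ is $O(|\log\e|)$. By \cite[Theorem 3.1(i)]{ADGP}, such a bound implies that a subsequence of $\mu_\e$ converges in the flat norm of $\Omega$ to an element $n\mu$ of $X(\Omega)$. By \eqref{eq:flat}, $\mu^{p_\e}\to\frac n2\mu$.

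The formulas for $\phi_\ka$ and $\bar\phi_\ka$, together with \eqref{eq:Gamma}, give $\theta_\e(b)=\frac2n|b|\Theta_\e+O(1)$. By Theorem~\ref{thm:main}(i), $\F_\e(\mu_\e)-|\mu|(\Omega)\Theta_\e$ is bounded from below, and it tends to $+\infty$ unless all weights of $\mu$ are $\pm1$. Hence $|\mu|(\Omega)\le M$, and equality implies $\mu\in X_M(\Omega)$. In that case $|\mu^{p_\e}|(\Omega)\le C$. The $\ell^4$ bound following \eqref{eq:excess} and $|P(t)|\le Ct^4$ show moreover that
\begin{equation}\label{eq:horiz}
P(2D_1u_\e)\text{ is bounded in $\ell^1$ on the cells of }\Omega_\e .
\end{equation}
So $|\mu_\e|(\Omega)\le C$, which proves (i).

Part (ii) follows from Theorem~\ref{thm:main}(ii), in case (c) for (P) and in case (a) for (D). Here we use Lemma~\ref{lem:scalar} and $\W_0(\mu/2,k/2)=\frac14\W_0(\mu,k)$.

For (iii) take the recovery sequences of cases (a) and (c). They satisfy $Du=\beta+(0,p)$ on every bond contained in $\Omega_\e$, and $\beta=O(\e)$ near $\partial\Omega_\e$. The $O(1/\e)$ boundary terms of \eqref{def:sc} that are missing from \eqref{def:F} therefore add $o(1)$ to the elastic energy. They contain no faults in case (a), and in case (c) their faults are already counted in \eqref{eq:fault}. The convergence of $\mu_{2u_\e}$ follows from \eqref{eq:flat} and the sentence after it.

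Finally, apply Proposition~\ref{prop:split} with $b=1$ and $b'=b''=\frac12$. Then $K=d=\frac\pi2$, and \eqref{eq:width} with Lemma~\ref{lem:scalar} gives the expansion of $\Gamma_\ka$. The convergence in (iv) holds for $2\mu^{p_\e}$ by Theorem~\ref{thm:main}(iv). By \eqref{eq:horiz}, the rescaled difference $2\mu^{p_\e}-\mu_\e$ is $O(\ka_\e)$ against any test function, so the convergence holds for $\mu_\e$ too.
\end{proof}

\begin{remark}\label{rem:annulus}
Let $\Omega=\{1<|x|<R\}$ and $\mu=\delta_{te_2}$ with $1<t<\sqrt R$. Let $\omega:=\log(R/t)/\log R\in(\frac12,1)$ be the harmonic measure of the inner circle at $te_2$. The field of the Dirichlet Green function has circulation $-\omega$ around the hole and is orthogonal to $\nabla^\perp\log|x|$. Hence
\[
\W_0(\mu,k)=\text{const}+\pi(k+\omega)^2\log R,\qquad
\LL(\mu,k)=\sqrt{R^2-t^2}+(R-1)\mathbf 1_{k\text{ odd}}.
\]
The optimal $k$ is $-1$ for small $\alpha$ and $0$ for large $\alpha$. For weak faults the ground state thus contains a fault that joins the two boundary circles and touches no dislocation.
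\end{remark}

\end{document}
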